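\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcounter{fact}
\renewcommand{\thefact}{P\arabic{fact}}
\newenvironment{fact}{\refstepcounter{fact}\begin{quote}\textbf{\thefact}\ \ }{\end{quote}}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof}#1:\ }
\newcommand{\qed}{\nobreak\hfill$\blacksquare$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Measurable Nowhere-Zero Flows on Bridgeless Graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}
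\maketitle

\begin{abstract}
A finite graph without a bridge carries a nowhere-zero flow with values in a group of bounded order. We prove the measurable counterpart of this theorem of Jaeger: every locally finite bridgeless graphing carries a measurable nowhere-zero flow with values in $(\Z/2\Z)^4$. The proof produces four measurable spanning forests with finite fundamental cuts and no common edge, by combining an auction between minimal spanning forests with Baire's theorem. We also show that Seymour's bound $6$ holds for invariant random flows on unimodular graphs of finite expected degree.
\end{abstract}

\section{Introduction}

In 1954, W.~Tutte \cite{Tut54} conjectured that there is an integer $k$ such that every finite bridgeless graph carries a nowhere-zero flow with values in an abelian group of order $k$, and further that $k=5$ is enough. For planar graphs these are, by duality, statements about map colouring. The existence of $k$ was established by F.~Jaeger \cite{Jae79} (and independently by P.~Kilpatrick) with $k=8$, and P.~Seymour \cite{Sey81} lowered the bound to $6$.

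By compactness, these theorems extend to infinite locally finite graphs. But compactness gives no control on measurability, and for \emph{graphings}, that is, measure preserving Borel graphs, each classical theorem raises a new problem. Measurable versions are known for the theorems of Brooks (Conley--Marks--Tucker-Drob \cite{CMT16}) and Vizing (Greb\'{\i}k--Pikhurko \cite{GP20}), and for Hall's theorem in the presence of expansion (Lyons--Nazarov \cite{LN11}). Measurable flows have been studied by Marks--Unger \cite{MU17}, in connection with circle squaring, and by L.~Lov\'asz \cite{Lov21}.

The closest result about nowhere-zero flows is negative. G.~Kun \cite{Kun21} constructed regular acyclic graphings that carry no non-zero bounded measurable real flow at all. The measurable form of Tutte's problem must therefore be asked for finite groups: \emph{is there a finite abelian group in which every bridgeless graphing has a measurable nowhere-zero flow?} To our knowledge this was open, even for graphings of degree $3$.

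\bigskip
\noindent
We answer this question positively. Here \emph{bridgeless} means that no finite set of vertices has exactly one boundary edge, which is a necessary condition.

\begin{theorem}[Cor.~\ref{cor:16}]\label{th:main}
Every locally finite bridgeless graphing has a measurable nowhere-zero flow with values in $(\Z/2\Z)^4$. Equivalently, its edges are covered by four measurable subgraphs in which all degrees are even.
\end{theorem}

No assumption is made on the degrees, on amenability, or on the number of ends.

\begin{corollary}
Every bridgeless unimodular random graph has a nowhere-zero $(\Z/2\Z)^4$-flow that is a factor of i.i.d.
\end{corollary}
\textsc{Proof}: Apply the theorem to the graphing obtained by labelling the vertices with independent uniform variables \cite[Ex.~9.9]{AL07}.\qed

Conley--Gaboriau--Marks--Tucker-Drob \cite{CGMT21} proved that a graphing whose components are infinite and not two-ended contains a spanning forest of one-ended trees. Theorem~\ref{th:main} rests on a simultaneous version of their result, of which the following is a special case.

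\begin{theorem}[Th.~\ref{th:four}]
Let $G$ be a graphing with no two-ended component, in which every non-empty finite set of vertices has at least three boundary edges. Then $G$ has four measurable spanning forests of one-ended trees such that no edge belongs to all four.
\end{theorem}

We do not know whether the order $16$ can be replaced by Jaeger's $8$ or Seymour's $6$. We do reach $6$, and even integer values, if a small error or some extra randomness is allowed.

\begin{theorem}[Th.~\ref{th:six} and Cor.~\ref{cor:six}]\label{th:introsix}
On a bridgeless graphing of finite average degree there is, for every $\varepsilon>0$, a measurable function with values in $\{\pm1,\dots,\pm5\}$ that is a flow outside a set of vertices of measure at most $\varepsilon$. Every bridgeless unimodular random graph of finite expected degree carries a unimodular random flow with values in $\{\pm1,\dots,\pm5\}$.
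\end{theorem}

By contrast, Kun's examples show that one cannot take $\varepsilon=0$ here, even with $5$ replaced by a larger number. They also show that groups of order $4$ do not suffice in Theorem~\ref{th:main}, even for acyclic graphings: on a cubic graph a flow in such a group determines a perfect matching, and Kun's cubic example has no measurable one.

\bigskip
Like Jaeger, we obtain flows from spanning forests with no common edge. Two difficulties are specific to graphings. The edges have to be shared among the forests exactly, and not just up to a small error; this is done by an auction (Prop.~\ref{prop:repair}). The forests obtained in the limit may contain bi-infinite paths, along which a parity cannot be propagated measurably; these are removed by a category argument (Lemma~\ref{lem:baire}), which is where the fourth forest is needed.

\section{Generalities about Graphings and Flows}

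\begin{definition}
A \textbf{graphing} is a locally finite Borel graph $G=(V,E)$ on a standard probability space $(V,\mu)$ that satisfies the mass transport principle:
$\int\sum_y\varphi(x,y)\,d\mu(x)=\int\sum_y\varphi(y,x)\,d\mu(x)$
for every Borel $\varphi\geq0$, where $y$ runs over the component of $x$.
\end{definition}

Multiple edges are allowed. Loops play no role and are discarded. Null sets are neglected throughout, and a subset of $E$ is identified with the spanning subgraph it defines.

A \textbf{finite set} always means a finite subset $S$ of a single component. We write $\#S$ for its cardinality, $\delta S$ for the set of edges with exactly one endpoint in $S$, and $d(S)=\#\delta S$. The graphing is \textbf{bridgeless} if $d(S)\neq1$ for all finite $S$. The \textbf{measure} of a Borel family $\mathcal A$ of edges, or of finite sets, is
$$|\mathcal A|=\int\sum_{A\in\mathcal A,\ A\ni x}\frac1{\#A}\,d\mu(x).$$
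Functions on $E$ are integrated against this measure. By mass transport, counting inequalities inside finite sets give the same inequalities between measures.

\begin{definition}
A \textbf{flow} with values in an abelian group is an antisymmetric Borel function $f$ on the oriented edges whose divergence $\dv f(x)$, the sum of $f$ over the edges leaving $x$, vanishes almost everywhere. It is \textbf{nowhere-zero} if $f(e)\ne0$ for almost every $e$.
\end{definition}

A set $F\subset E$ is \textbf{even} if all its degrees are even. It then meets every $\delta S$ in an even number of edges. A nowhere-zero $(\Z/2\Z)^m$-flow is the same thing as a covering of $E$ by $m$ even Borel sets.

We collect the properties that will be used, with references or proofs.

\subsection{Basic Properties}

\begin{fact}\label{P:choice}
(Finite choices) The finite sets can be divided into countably many Borel families, each consisting of pairwise disjoint sets \cite[Lem.~7.3]{KM04}. In particular every Borel family of finite sets has a maximal disjoint Borel subfamily.
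\end{fact}
Choices among finitely many possibilities are always made by means of a fixed Borel linear order, without further comment.

\begin{fact}\label{P:null}
(No finite selection) Given a Borel family of disjoint infinite sets of vertices or edges, each inside a component, those in which a Borel rule selects a finite non-empty subset have null union.
\end{fact}
This is immediate from mass transport.

\begin{fact}\label{P:contract}
(Contraction) Contracting the members of a Borel partition of $V$ into finite connected sets gives a graphing, after normalizing the measure. Corresponding components have the same number of ends.
\end{fact}

\begin{fact}\label{P:AL}
(Cost one) If all components of a Borel set $H\subset E$ are infinite, then $|H|\geq1$. Equality holds if and only if they are trees with one or two ends \cite[Th.~6.1, 6.2]{AL07}.
\end{fact}

\begin{fact}\label{P:CGMT}
(One-ended forests) If the components of $G$ are infinite and not two-ended, then $G$ has a Borel spanning forest whose trees are all one-ended \cite{CGMT21}.
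\end{fact}

\begin{fact}\label{P:two}
(Two ends) If the components of $G$ are two-ended, then there is a Borel set of edges that forms a spanning tree of each component and has measure $1$.
\end{fact}
Indeed the relation of lying in the same component is then hyperfinite \cite{JKL02}. Write it as an increasing union of finite Borel equivalence relations, refine them so that their classes are connected, and extend spanning trees from each stage to the next. The union has measure at most $1$, and \ref{P:AL} applies.

\subsection{Finite Graphs}

\begin{fact}\label{P:Jaeger}
Every finite bridgeless multigraph has a nowhere-zero $(\Z/2\Z)^3$-flow \cite{Jae79}.
\end{fact}

\begin{fact}\label{P:Seymour}
Let $u$ be a vertex of a finite $2$-edge-connected multigraph. There is a nowhere-zero $\Z/2\Z\times\Z/3\Z$-flow whose first coordinate vanishes on the edges at $u$.
\end{fact}
This is Seymour's theorem \cite{Sey81} in the rooted form of DeVos--Nurse \cite{DN23}.

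\begin{fact}\label{P:TNW}
If, for every $r$, every partition of the vertices of a finite multigraph into $r$ non-empty classes is crossed by at least $3(r-1)/2$ edges, then the multigraph has three spanning trees with no edge common to all three.
\end{fact}
Double every edge and apply the tree packing theorem of Tutte and Nash-Williams \cite{Tut61,NW61}. This is the argument of \cite{Jae79}.

\subsection{Spanning Forests}

In this subsection all components of $G$ are infinite. Let $\F$ be the space of Borel sets $H\subset E$ with infinite components and $|H|=1$, with the metric $|H\sd H'|$. By \ref{P:AL} its elements are forests of one- or two-ended trees.

\begin{fact}\label{P:complete}
If $\sum_n|H_n\sd H|<\infty$, then for almost every vertex and every $r$, the sets $H_n$ and $H$ eventually agree on the $G$-ball of radius $r$ around that vertex. Consequently $\F$ is a complete metric space.
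\end{fact}
The first claim is the Borel--Cantelli lemma. It shows that a limit of elements of $\F$ has no finite component, so that $\F$ is closed in $L^1(E)$.

For a Borel set $Y\subset E$, call the finite components of $E\setminus Y$ the \textbf{$Y$-cells}, and let $c(Y)$ be the measure of the family of $Y$-cells. Thus $c(E)=1$, and $1-c(Y)$ is the rank of $E\setminus Y$ in the sense of Lov\'asz \cite{Lov24}. The next two properties are standard for finite graphs.

\begin{fact}\label{P:lower}
$|H\cap Y|\geq c(Y)$ for every $H\in\F$.
\end{fact}
\textsc{Proof}: Contract the $Y$-cells. Every edge that now touches a cell belongs to $Y$. Fix $R$, and take a maximal disjoint Borel family of $H$-connected groups of $R$ cells. Each group contains $R-1$ edges of $H\cap Y$. By maximality, a cell outside the groups is joined by an $H$-path to a group or to a vertex that is not a cell. The first edges of shortest such paths are distinct, and they are not among the previous edges. Hence $|H\cap Y|\geq(1-1/R)\,c(Y)$.\qed

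Let $w:E\to[0,\infty)$ be Borel. Order the edges according to $w$, breaking ties by a fixed Borel linear order, and say that smaller edges are \emph{lighter}. Let $M(w)$ be the set of edges that are the lightest edge of $\delta S$ for some finite $S$. This is the wired minimal spanning forest (see \cite{LPS06}).

\begin{fact}\label{P:MSF}
(a) $M(w)\in\F$, and $|M(w)\cap Y|=c(Y)$ for every set $Y=\{w>t\}$.\\
(b) $\int_{M(w)}w\leq\int_Hw$ for every $H\in\F$.\\
(c) If $w'\geq w$, $w'(e)=w(e)$ and $e\in M(w)$, then $e\in M(w')$.
\end{fact}
\textsc{Proof}: Write $M=M(w)$. Claim (c) is clear, and so is the absence of finite components in $M$. Let $Y=\{w>t\}$; this includes $Y=E$. We show that $|M\cap Y|\leq c(Y)$.

For $e\in M\cap Y$, the graph of the edges lighter than $e$ has a finite component $K_e$ containing exactly one endpoint of $e$; choose one. It is a union of $Y$-cells. If $e$ is lighter than $e'$, then either $K_e$ and $K_{e'}$ are disjoint, or $K_{e'}$ contains $K_e$ and both endpoints of $e$. Fix $R$ and consider the edges $e\in M\cap Y$ with $\#K_e\leq R$. The maximal sets $K_{e^*}$ among the corresponding $K_e$ are disjoint, and each of our edges is one of the $e^*$ or lies inside one of the $K_{e^*}$.

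The heaviest edge of a cycle is never in $M$. So the edges of $M\cap Y$ inside $K_{e^*}$ form a forest on the $Y$-cells of $K_{e^*}$. Together with $e^*$, they are at most as numerous as these cells. Letting $R\to\infty$ gives $|M\cap Y|\leq c(Y)$.

Now (a) follows from \ref{P:AL} and \ref{P:lower}, and (b) follows from (a) and \ref{P:lower} by integrating over $t\ge0$.\qed

\section{A Construction of Nowhere-Zero Flows}

\subsection{Bases with No Common Edge}

In this subsection all components of $G$ are infinite.

\begin{definition}
A forest $T\in\F$ is a \textbf{basis} if it is connected on every two-ended component of $G$, and all its trees are one-ended on the other components.
\end{definition}

Each edge of a one-ended tree cuts off a finite set, so a condition at that edge can be solved by a finite sum. This device was used by Gaboriau \cite{Gab05}, in planar dual form, and in \cite{CMT16,MU17}. Angel--Ray--Spinka \cite{ARS24} used it to construct even subgraphs, as in the next lemma.

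\begin{lemma}\label{lem:even}
If $T$ is a basis, then $E\setminus T$ is contained in an even Borel set.
\end{lemma}
\textsc{Proof}: An edge $e\in T$ divides its tree into two sides. Let $C(e)$ be the set of edges of $G$ that leave the finite side, if there is one. Otherwise the tree spans a two-ended component of $G$, and we let $C(e)$ be the set of edges between the two sides.

The set $C(e)$ is finite in the second case too. Remove a finite set of vertices separating the two ends of $G$. Each side of $e$ is one-ended, so up to finitely many vertices it lies in one of the two remaining infinite components, and these must be different for the two sides.

We have $C(e)\cap T=\{e\}$. Hence
$$F=(E\setminus T)\cup\{e\in T:\#C(e)\text{ is even}\}$$
meets every $C(e)$ in an even number of edges. For each vertex $x$, the set $\delta\{x\}$ is the sum modulo $2$ of the sets $C(e)$, over the edges $e\in T$ at $x$. So $F$ is even.\qed

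\begin{lemma}\label{lem:generic}
(a) Every Borel spanning forest with finite components is contained in a basis.\\
(b) The bases are dense in $\F$.\\
(c) There is a lower semicontinuous function $s:\F\to[0,1]$ such that $H$ is a basis if and only if $s(H)=1$.
\end{lemma}
\textsc{Proof}: (a) Contract the components of the forest, apply \ref{P:CGMT} and \ref{P:two}, and put the forest back.

(b) Given $H\in\F$ and $R$, take a maximal disjoint Borel family of $H$-connected sets of $R$ vertices. Keep the edges of $H$ inside these sets, and join every other vertex to an $H$-neighbour that is closer to the family. Each component of the resulting forest contains exactly one of the sets, so it is finite by \ref{P:null}, and it has at least $R$ vertices. The forest thus has measure at least $1-1/R$. A basis containing it is within $2/R$ of $H$.

(c) In a two-ended component of $G$, call a vertex \emph{settled} if $H$ connects it to all its $G$-neighbours. In the other components, call it settled if it disappears after finitely many rounds of deleting all the leaves of $H$. Let $s(H)$ be the measure of the set of settled vertices. Then $s(H)=1$ exactly when $H$ is a basis. The fact that a vertex is settled can be read off a finite ball, so $s$ is lower semicontinuous by \ref{P:complete} and Fatou's lemma.\qed

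In the main result of this section, only the edges of a given set $E_0$ are constrained. This is how we shall deal with cuts of size two.

\begin{theorem}\label{th:four}
Let $E_0\subset E$ be a Borel set such that $d(S)\geq3$ for every non-empty finite set $S$ with $\delta S\subset E_0$. Then there are four bases such that no edge of $E_0$ belongs to all four.
\end{theorem}

The proof uses the following stability statement. It says that, when there is some room to spare, forests that have few common edges are close to forests that have none.

\begin{proposition}\label{prop:repair}
Let $q\geq2$ and $0\le\alpha<1$ satisfy $q(1-\alpha)>1$. There is a constant $C=C(q,\alpha)$ with the following property. Let $X\subset E$ be a Borel set with $|X|\leq1$ such that $c(Y)\leq\alpha|Y|$ for every Borel $Y\subset X$. Let $H_1,\dots,H_q\in\F$ and $u=|X\cap H_1\cap\dots\cap H_q|$. Then there are $H'_1,\dots,H'_q\in\F$ with
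$$|X\cap H'_1\cap\dots\cap H'_q|=0\qquad\text{and}\qquad\sum_i|H_i\sd H'_i|\leq C\sqrt u.$$
\end{proposition}
We postpone its proof to Section~\ref{sect:auction}, and first use it to pass from forests to bases.

\begin{lemma}\label{lem:baire}
Let $q$ and $\alpha$ be as above, and let $E_0\subset E$ be Borel. Suppose that $c(Y)\leq\alpha|Y|$ whenever $Y\subset H\cap E_0$ is Borel and $H\in\F$. Then there are $q+1$ bases such that no edge of $E_0$ belongs to all of them.
\end{lemma}
\textsc{Proof}: The set
$$\K=\{(H_0,\dots,H_q)\in\F^{q+1}:\ |E_0\cap H_0\cap\dots\cap H_q|=0\}$$
is closed, hence complete. It is not empty: take any $H_0\in\F$ and apply Prop.~\ref{prop:repair} to $X=H_0\cap E_0$.

The tuples in which $H_0$ is a basis are dense in $\K$. Indeed, let $(H_0,\dots,H_q)\in\K$ and let $T$ be a basis with $|T\sd H_0|<\varepsilon$. For $X=T\cap E_0$ we have $|X\cap H_1\cap\dots\cap H_q|<\varepsilon$. So Prop.~\ref{prop:repair} gives a tuple $(T,H_1',\dots,H_q')\in\K$ at distance at most $\varepsilon+C\sqrt\varepsilon$.

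By symmetry and Lemma~\ref{lem:generic}(c), each set $\{s(H_i)>1-1/j\}$ is open and dense in $\K$. By Baire's theorem these sets have a common point.\qed

\pf{ of Th.~\ref{th:four}}
Call a non-empty finite set $S$ \emph{admissible} if $\delta S\subset E_0$, and \emph{tight} if moreover $d(S)=3$. Call the components of $E\setminus E_0$ \emph{atoms}. Admissible sets are finite unions of finite atoms. Non-empty unions, intersections and differences of admissible sets are admissible, and tight sets are connected.

\medskip
\noindent\emph{Step 1: the case where every tight set is a single vertex.}
Let $H\in\F$ and $Y\subset H\cap E_0$. Let $W$ be the set of vertices $x$ such that $\{x\}$ is a tight $Y$-cell. All the other $Y$-cells have at least four boundary edges. These edges lie in $Y$, and each edge bounds at most two cells, so
$$3\mu(W)+4\bigl(c(Y)-\mu(W)\bigr)\leq2|Y|.$$
The components of the subgraph of $H$ induced on $W$ are trees with at most two ends, so its edges have measure at most $\mu(W)$ by \ref{P:AL}. Every vertex of $W$ has three edges in $Y$. Hence $|Y|\geq3\mu(W)-\mu(W)$. Together these inequalities give
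$$c(Y)\leq\tfrac58|Y|.$$
Since $3(1-\frac58)=\frac98>1$, Lemma~\ref{lem:baire} applies with $q=3$.

\medskip
\noindent\emph{Step 2: the structure of tight sets.}
Two tight sets $S,S'$ are nested or disjoint. Otherwise $S\cap S'$, $S\setminus S'$ and $S'\setminus S$ would all be admissible, and the inequalities
$$d(S\cap S')+d(S\cup S')\leq6,\qquad d(S\setminus S')+d(S'\setminus S)\leq6$$
would force $d(S\cap S')=d(S\setminus S')=3$. This contradicts the congruence $d(S)\equiv d(S\cap S')+d(S\setminus S')$ modulo $2$.

Call tight sets and finite atoms \emph{blocks}. Any two blocks are nested or disjoint. We also have:
\begin{quote}
$(*)$ If a tight set is partitioned into blocks, and these are contracted, then the resulting finite multigraph has three spanning trees with no common edge.
\end{quote}
Indeed, in a partition of this multigraph into $r$ classes, each class is admissible. So the partition is crossed by at least $(3r-3)/2$ edges, and \ref{P:TNW} applies.

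Declare two vertices equivalent if they are equal or lie in a common block. A finite class is a maximal block, or a single vertex of an infinite atom. An infinite class is the union of an increasing sequence of tight sets, so it has at most three boundary edges. By \ref{P:null} it has none, and it is a whole component. We may therefore treat separately the components in which all classes are finite and those which consist of a single class.

\medskip
\noindent\emph{Step 3: all classes are finite.}
Contract the classes. In the new graphing the hypothesis on $E_0$ still holds and every tight set is a single vertex. So Step~1 gives four bases. We extend them by putting four spanning trees in each maximal block, with no common edge in $E_0$. In each finite atom we use one tree made of edges outside $E_0$, the same for all four. Between the atoms of a tight block we use the three trees given by $(*)$, and any fourth one. The resulting forests are bases of $G$.

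\medskip
\noindent\emph{Step 4: each component is an increasing union of tight sets.}
All atoms are now finite. Let $\PP_N$ be the partition of $V$ into the maximal sets among the atoms and the tight sets with at most $N$ vertices. These partitions become coarser as $N$ grows, and any two vertices of a component eventually lie in the same member.

We construct integers $0=N_0<N_1<\cdots$ and, for $i\in\Z/4\Z$, increasing sequences of Borel forests $T_i^k$. The components of $T_i^k$ will be the members of $\PP_{N_k}$, and for each $k$ the four forests will have no common edge in $E_0$. For $k=0$, span each atom by edges outside $E_0$.

Given the forests of stage $k$, let $i\equiv k$ modulo $4$, and extend $T_i^k$ to a basis $B$. By lower semicontinuity there is $\varepsilon>0$ such that $s(H)>1-2^{-k}$ for all $H\in\F$ with $|H\sd B|<\varepsilon$. Choose $N_{k+1}$ so large that the edges of $B$ joining distinct members of $\PP_{N_{k+1}}$ have measure less than $\varepsilon/2$. In each member of $\PP_{N_{k+1}}$, extend the restriction of $B$ to a spanning tree. This defines $T_i^{k+1}$. Extend the three other forests by means of $(*)$, applied to the partition of each new member into members of $\PP_{N_k}$. No new common edge is created.

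Each union $T_i=\bigcup_kT_i^k$ has infinite components and measure at most $1$, so it belongs to $\F$. With $k$, $i$, $B$ and $\varepsilon$ as above, we have $|B\setminus T_i|<\varepsilon/2$. Since $|B|=|T_i|$, this gives $|B\sd T_i|<\varepsilon$, and so $s(T_i)>1-2^{-k}$. This holds for arbitrarily large $k$, so $T_i$ is a basis.\qed

\subsection{Application}

\begin{corollary}\label{cor:16}
Every bridgeless graphing has a nowhere-zero $(\Z/2\Z)^4$-flow.
\end{corollary}
\textsc{Proof}: Finite components are handled by \ref{P:Jaeger}, so assume that all components are infinite. A finite set is then determined by its boundary. Say that edges $e,f$ are \emph{in series} if $e=f$ or $\{e,f\}=\delta S$ for some finite $S$. Since $\delta(S\sd S')=\delta S\sd\delta S'$, this is an equivalence relation.

\medskip
Consider first the components in which all series classes are finite. Let $E_0$ be a Borel set containing exactly one edge of each class. It satisfies the hypothesis of Th.~\ref{th:four}. By Lemma~\ref{lem:even}, the four bases give four even sets that cover $E_0$. An even set that contains an edge contains its whole series class. So these four sets cover all the edges.

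\medskip
Now let $D$ be an infinite series class, and fix $e=xy\in D$. For $f\in D\setminus\{e\}$, let $S_f$ be the finite set with boundary $\{e,f\}$. It contains exactly one of $x,y$. For $f\ne f'$, since $G$ is bridgeless, the only non-empty finite set whose boundary is contained in $\{f,f'\}$ is $S_f\sd S_{f'}$. Apply this to $S_f\setminus S_{f'}$ and $S_{f'}\setminus S_f$ when the two sets contain the same endpoint of $e$, and to $S_f\cap S_{f'}$ when they do not. We find that they are nested in the first case and disjoint in the second. So the sets $S_f$ form two chains.

Their union $W$ does not depend on $e$: it is the union of all finite sets bounded by two edges of $D$. The union of an infinite chain has boundary $\{e\}$. If the other chain were finite or empty, $\delta W$ would therefore consist of a single edge of $D$. By \ref{P:null} we may disregard this case.

So both chains are infinite, and $W$ is the whole component. Successive differences partition it into finite connected pieces arranged along a line, each bounded by two edges of $D$. It follows that $D$ is the set of all edges that disconnect the component, since any such edge is in series with $e$. In particular the partition is Borel.

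Fix $a\neq0$ in $(\Z/2\Z)^3$ and give the value $a$ to every edge of $D$. Add to each piece an edge (possibly a loop) joining its two attachment points. The finite graph obtained is bridgeless, so it has a flow by \ref{P:Jaeger}. After applying an automorphism of the group, we may assume that the added edge has value $a$. These flows fit together.\qed

With higher connectivity, one recovers Jaeger's group.

\begin{corollary}
If $d(S)\geq5$ for every non-empty finite set $S$, then $G$ has a nowhere-zero $(\Z/2\Z)^3$-flow.
\end{corollary}
\textsc{Proof}: Here $c(Y)\leq\frac25|Y|$ for every $Y$. Apply Lemma~\ref{lem:baire} with $q=2$ and $E_0=E$, and then Lemma~\ref{lem:even}.\qed

\begin{question}
What is the least order of an abelian group in which every bridgeless graphing has a nowhere-zero flow? It is at most $16$, and the Petersen graph shows that it is at least $5$.
\end{question}

\subsection{Approximate and Invariant Flows}

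\begin{theorem}\label{th:six}
Let $G$ be a bridgeless graphing with $|E|<\infty$, and let $\varepsilon>0$. There is an antisymmetric Borel function $g$ on the oriented edges, with values in $\{\pm1,\dots,\pm5\}$, such that $\mu\{\dv g\neq0\}\leq\varepsilon$.
\end{theorem}
\textsc{Proof}: We first work modulo $6$, that is, in $\Z/2\Z\times\Z/3\Z$. On finite components, use \ref{P:Seymour}.

In the infinite components, fix $L\ge2$ and take a maximal disjoint Borel family of paths with $L$ vertices. After their vertices are removed there is no such path left, so by local finiteness every remaining component $K$ is finite. Contracting everything outside $K$ to a vertex $u$ gives a $2$-edge-connected multigraph, to which we apply \ref{P:Seymour}. This assigns non-zero values to the edges touching $K$, with zero divergence on $K$ and zero first coordinate on $\delta K$.

Give the value $(0,1)$, for some Borel orientation, to the remaining edges that do not belong to the paths. On the edges of a path, let the first coordinate be $1$, and choose the second coordinates successively along the path so that their divergence vanishes except at the last vertex. We obtain a nowhere-zero function whose divergence vanishes outside the set $B$ of endpoints of the paths, and $\mu(B)\leq2/L$.

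\medskip
We now lift to $\Z$, by a measurable form of Tutte's argument in which short augmenting paths are exhausted as in \cite{EL10}. Orient the edges and represent the values by a function $g$ into $\{1,\dots,5\}$. Then $\dv g\in6\Z$ outside $B$. Put $P=\{\dv g\geq6\}$ and $N=\{\dv g\leq-6\}$. Reversing a directed path from $P$ to $N$, and replacing $g$ by $6-g$ on it, preserves the values modulo $6$. It reduces $|\dv g|$ by $6$ at both endpoints and changes no other divergence.

Fix $n$. Run through the families of \ref{P:choice}, each infinitely often. In every set of the current family that is the vertex set of such a path with at most $n$ edges, reverse one. Since $\int|\dv g|<\infty$, almost every edge changes only finitely often. In the limit there is no directed path of length at most $n$ from $P$ to $N$.

Let $R_j$ be the set of vertices reachable from $P$ in at most $j$ steps. The sets of edges directed out of $R_0,\dots,R_{n-1}$ are disjoint, so one of them, say for $R_j$, has measure at most $|E|/n$. As $R_j$ does not meet $N$, mass transport gives
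$$6\mu(P)-5\mu(B)\leq\int_{R_j}\dv g\,d\mu\leq 5|E|/n.$$
The same bound holds for $N$. The divergence vanishes outside $B\cup P\cup N$, so it remains to take $L$ and $n$ large.\qed

\begin{corollary}\label{cor:six}
Every bridgeless unimodular random graph of finite expected degree carries a unimodular random flow with values in $\{\pm1,\dots,\pm5\}$.
\end{corollary}
\textsc{Proof}: Apply Th.~\ref{th:six} to its graphing of i.i.d.\ labels, and then forget the labels. The resulting laws of marked rooted graphs are unimodular, and they are tight because the set of marks is finite. A weak limit as $\varepsilon\to0$ is unimodular and has zero divergence at the root, hence at every vertex.\qed

\subsection{The Auction}\label{sect:auction}

It remains to prove Prop.~\ref{prop:repair}. An edge that lies in all $q$ forests has its weight raised for one of them, until some forest gives it up. This is an ascending auction in the manner of Kelso--Crawford \cite{KC82}. The inequality $q(1-\alpha)>1$ keeps the prices small; it plays the part that expansion plays in \cite{LN11}.

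\pf{ of Prop.~\ref{prop:repair}}
Put $\beta=q(1-\alpha)>1$ and $U_0=X\cap H_1\cap\dots\cap H_q$, and assume $u>0$. It is enough to find $M_1,\dots,M_q\in\F$ with
\begin{equation}\label{eq:goal}
|X\cap M_1\cap\dots\cap M_q|\leq u/4\qquad\text{and}\qquad\sum_i|H_i\sd M_i|\leq C_0\sqrt u,
\end{equation}
where $C_0$ depends only on $q$ and $\alpha$. Iterating then gives a Cauchy sequence in $\F^q$, whose limit has the required properties with $C=2C_0$.

\medskip
\noindent\emph{The process.}
Let $\eta=\sqrt u\leq1$. A state is a bounded Borel function $n:E\to\{0,1,2,\dots\}$ that vanishes outside $X$. Let $n_i(e)$ be the number of integers in $[1,n(e)]$ that are congruent to $i$ modulo $q$, and put
$$p=\frac{\eta\,n}q,\qquad w_i=\one_{E\setminus H_i}+\eta\,n_i,\qquad M_i=M(w_i),\qquad U=X\cap M_1\cap\dots\cap M_q.$$
We have
\begin{equation}\label{eq:close}
|\eta\,n_i-p|\leq\eta\,\one_X .
\end{equation}
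Start from $n=0$, and at each step replace $n$ by $n+\one_U$.

During a step, exactly one of the weights $w_i$ rises on each edge of $U$, and no other weight changes. By \ref{P:MSF}(c), an edge of $U$ therefore stays in at least $q-1$ of the forests, and an edge outside $U$ stays in all those that contained it. So at every step:
\begin{equation}\label{eq:once}
\text{every edge with }p>0\text{ belongs to at least }q-1\text{ of the }M_i.
\end{equation}

\medskip
\noindent\emph{The prices have an exponential tail.}
For $t\geq0$ put $Y_t=\{p>t\}\subset X$ and $A_i=\{w_i>t+2\}$. By (\ref{eq:close}) we have $p-1\leq w_i\leq p+2$, so $Y_{t+3}\subset A_i\subset Y_t$. By \ref{P:MSF}(a) and the hypothesis on $X$,
$$|A_i\setminus M_i|=|A_i|-c(A_i)\geq(1-\alpha)\,|Y_{t+3}|.$$
By (\ref{eq:once}), the $q$ sets $A_i\setminus M_i$ are disjoint subsets of $Y_t$. Hence $\beta|Y_{t+3}|\leq|Y_t|$, and so
\begin{equation}\label{eq:tail}
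|Y_t|\leq\beta^{-\lfloor t/3\rfloor}.
\end{equation}
In particular $\int p$ is bounded independently of the step. Each step increases $\int p$ by $\eta|U|/q$. So at some step $|U|\leq u/4$, and we stop there.

\medskip
\noindent\emph{The forests have moved little.}
By \ref{P:MSF}(b) we have $\int_{M_i}w_i\leq\int_{H_i}w_i$. With (\ref{eq:close}) and $|X|\le1$, this gives
$$|M_i\setminus H_i|\leq\int_{H_i}p-\int_{M_i}p+2\eta.$$
On $\{p>0\}$ we have $\sum_i\one_{H_i}\leq q-1+\one_{U_0}$, while $\sum_i\one_{M_i}\geq q-1$ by (\ref{eq:once}). Summing over $i$,
$$\sum_i|M_i\setminus H_i|\leq\int_{U_0}p+2q\eta.$$
By (\ref{eq:tail}) and the inequality $\min(a,b)\le\sqrt{ab}$,
$$\int_{U_0}p\leq\int_0^\infty\min\bigl(u,\beta^{-\lfloor t/3\rfloor}\bigr)\,dt\leq\frac{3\sqrt u}{1-\beta^{-1/2}}.$$
Finally $|H_i\sd M_i|=2|M_i\setminus H_i|$, because both forests have measure $1$. This proves (\ref{eq:goal}) with $C_0=4q+6/(1-\beta^{-1/2})$.\qed

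\end{document}
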